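\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Removable sets and extension domains\\ for Sobolev spaces of prescribed orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

We determine all the ways in which the removability of a compact set for the
Sobolev space $W^{m,p}$ can depend on $m$ and $p$. As a consequence, the Sobolev
extension property of a domain need not pass from a given order to any lower order,
whatever the exponents.

Let $n\ge2$, $m\in\N=\{1,2,\dots\}$ and $1\le p\le\infty$. For $U\subset\R^n$ open,
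$W^{m,p}(U)$ consists of the functions whose distributional derivatives of order at
most $m$ lie in $L^p(U)$. A connected open set $\Omega$ is a
\emph{$W^{m,p}$-extension domain} if every function in $W^{m,p}(\Omega)$ is the
restriction of a function in $W^{m,p}(\R^n)$.

Let $K\subset\R^n$ be compact and of measure zero. A function on $\R^n\setminus K$
is then defined almost everywhere on $\R^n$. We call $K$ \emph{$(m,p)$-removable} if
\[
W^{m,p}(\R^n\setminus K)=W^{m,p}(\R^n).
\]
Finally, a set $\A\subset\N\times[1,\infty]$ is \emph{increasing} if $(m,p)\in\A$,
$m'\ge m$ and $p'\ge p$ together imply $(m',p')\in\A$.

Our main result reads as follows.

\begin{theorem}\label{main}
Let $n\ge2$ and $\A\subset\N\times[1,\infty]$.
\begin{description}
\item[(A) REMOVABLE SETS] There is a compact null set $K\subset\R^n$ that is
$(m,p)$-removable exactly for $(m,p)\in\A$ if and only if $\A$ is increasing.
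\item[(B) EXTENSION DOMAINS] If $\A$ is increasing, there is a bounded domain
$\Omega\subset\R^n$ that is a $W^{m,p}$-extension domain exactly for $(m,p)\in\A$.
It is a ball with a compact null set deleted, and a single linear extension operator
is bounded for all $(m,p)\in\A$.
\end{description}
\end{theorem}

The case of most interest is $\A=\{(m,p):m\ge k\}$ with $k\ge2$. It gives a set that
is removable for $W^{k,1}$ but not for $W^{k-1,\infty}$. It also gives one domain
that, for every $p\in[1,\infty]$, is a $W^{m,p}$-extension domain precisely when
$m\ge k$.

The question behind (B) starts with Whitney \cite{W2}, who showed that bounded
quasiconvex domains have the extension property of every order when $p=\infty$. The
conditions of Stein \cite{St} and Jones \cite{J} also give all orders at once. For
$p>n$, Gong, Haj{\l}asz, Koskela and Zhong \cite{G} announced that first order
extension implies extension of every order. Does extension of some higher order imply
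first order extension in return? For homogeneous spaces on bounded planar domains it
does if $p=\infty$ and the domain is finitely connected (Zobin \cite{Z2}), or if
$2<p<\infty$ and the domain is simply connected (Shvartsman and Zobin \cite{SZ}).

The result closest to ours is due to Zobin \cite{Z1}. For $p=\infty$ and each $k\ge2$,
he constructed an infinitely connected planar domain with the extension property of
order $k$ and of no lower order. For finite $p$, where an extension domain must satisfy
a measure density condition \cite{HKT}, we know of no answer in the literature.
Theorem~\ref{main} answers the question for all $p$ at once. Note that (B) has no
converse: an example of Maz'ya (see \cite{SZ}) is a $W^{1,p}$-extension domain for
$p<2$ but not for $p=2$.

The study of removable sets for $m=1$ goes back to Ahlfors and Beurling \cite{AB} and
Hedberg \cite{H}. Koskela \cite{K} showed that they depend on $p$; see also \cite{BR}.
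We know of no published example that separates the removable sets of two different
orders.

The proof takes place in the plane and rests on a dimension count. Ridge functions in
$r+1$ directions can produce any derivative of order $r$, but all of them are
annihilated by one operator of order $r+1$. This lets us build periodic obstacles in
which $r$-th derivatives can be hidden, while $(r+1)$-st derivatives cannot.
Sections \ref{walls} and \ref{laminates} construct two such obstacles,
Section~\ref{plane} nests them, and Section~\ref{space} proves Theorem~\ref{main}.

Several tools are borrowed. The patching of local pieces and the comparison of jets
along a curve are Whitney's \cite{W1,W2}. Hiding derivatives on small sets by
oscillating corrections is in the spirit of Alberti \cite{A}. Laminates on widely
separated scales come from the theory of composites \cite{Mi}, and our estimate for
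them is the integration by parts behind the div--curl lemma of Murat and Tartar
\cite{Mu}.

\section{Notation and Preliminaries}

\subsection{Background Notation}

Except in Sections \ref{elem} and \ref{space}, we work in $\R^2$ with a fixed integer
$r\ge1$, and $1\le m\le r+1$. Constants $c$, $C$ depend only on $r$ and on the
exponents $p,q$ in use. \emph{Periodic} means $\Z^2$-periodic, or $1$-periodic for
functions of one variable. We write $Q(x,a)=x+[-a,a]^2$, and $L^{[a]}$ for the closed
$a$-neighborhood of a set $L$.

We put $|\nabla^mf|=\sum_{|\alpha|=m}|\partial^\alpha f|$. The Taylor polynomial of $f$
at $x$ of degree $m-1$ is $J_xf$. For a polynomial $P$ we set
$\|P\|_x=\sum_\beta|\partial^\beta P(x)|$.

For $0\le j\le r$ define
\[
\nu_j=(1,j),\qquad v_j=(-j,1),\qquad
D_j=\prod_{0\le l\le r,\ l\ne j}\frac{\partial_{v_l}}{j-l}.
\]
Since $\nu_i\cdot v_l=i-l$, every smooth function $\beta$ of one variable satisfies
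\begin{equation}\label{ridge}
D_j[\beta(\nu_i\cdot x)]=\delta_{ij}\,\beta^{(r)}(\nu_i\cdot x).
\end{equation}
Hence $D_0,\dots,D_r$ form a basis for the homogeneous constant coefficient operators
of order $r$. With $\D=(D_0,\dots,D_r)$, the quantities $|\D f|$ and $|\nabla^rf|$ are
comparable. We let $\e_0,\dots,\e_r$ be the standard basis of $\R^{r+1}$.

A \emph{bump} is a nonnegative $\psi\in C_c^\infty(\R^2)$ of integral $1$. For
$f\in L^1_{loc}$, let $P_\psi f$ be the unique polynomial of degree less than $m$ with
$\int(f-P_\psi f)\,\partial^\beta\psi=0$ for $|\beta|<m$. If $U\supset\supp\psi$ is
bounded, open and convex, and $f\in W^{m,p}(U)$ with $p<\infty$, then
\begin{equation}\label{poincare}
\|f-P_\psi f\|_{W^{m,p}(U)}\le C'\|\nabla^mf\|_{L^p(U)},
\end{equation}
where $C'$ depends only on $m$, $p$ and upper bounds for $\psi$ and the diameter of
$U$. This is the Poincar\'e inequality on convex sets, applied $m$ times.

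If $f$ is smooth and $\gamma\subset Q(x,2)$ is a smooth arc from $a$ to $a'$, then
\begin{equation}\label{path}
\|J_af-J_{a'}f\|_x\le C\int_\gamma|\nabla^mf|,
\end{equation}
because $\frac{d}{d\tau}J_{\gamma(\tau)}f=\sum_{|\beta|=m-1}\frac1{\beta!}
(\gamma'\cdot\nabla\partial^\beta f(\gamma))\,(\,\cdot-\gamma)^\beta$.

Let $\mathcal L$ be the union of the lines $\{\nu_j\cdot x=a\}$, where $0\le j\le r$
and $a\in\Z$. Fix a bump $\varphi$ supported in a disc contained in
$(0,1)^2\setminus\mathcal L$. For $z\in\Z^2$ put $P_zf=P_{\varphi(\cdot-z)}f$ and
\[
\Delta_m(f,z)=\max\{\|P_zf-P_{z'}f\|_z:\ z'\in\Z^2\cap Q(z,1)\}.
\]

\subsection{Removable Sets}\label{elem}

\begin{lemma}\label{basic}
Let $K\subset\R^n$ be $(m,p)$-removable.
\begin{description}
\item[(A)] $W^{m,p}(U\setminus K)=W^{m,p}(U)$ for every open $U$.
\item[(B)] $K$ is $(m',p')$-removable whenever $m'\ge m$ and $p'\ge p$.
\end{description}
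\end{lemma}

\begin{proof}
Let $p'\ge p$ and $f\in W^{m,p'}(U\setminus K)$. For $\psi\in C_c^\infty(U)$ we have
$\psi f\in W^{m,p}(\R^n\setminus K)=W^{m,p}(\R^n)$. Thus $f\in W^{m,1}_{loc}(U)$. As
$K$ is null, $f\in W^{m,p'}(U)$. This gives (A), and also (B) for $m'=m$.

If $f\in W^{m+1,p}(\R^n\setminus K)$, then $f$ and its first derivatives, computed off
$K$, lie in $W^{m,p}(\R^n)$. Since $m\ge1$ and $K$ is null, these are the
distributional derivatives of $f$ on $\R^n$. So $f\in W^{m+1,p}(\R^n)$, and (B) follows.
\end{proof}

Removability clearly passes to compact subsets and is invariant under translations and
dilations. For $n\ge2$ a point is $(1,1)$-removable, by absolute continuity on lines.
Hence it is $(m,p)$-removable for all $(m,p)$.

\subsection{Patching}

\begin{lemma}\label{patch}
Let $1\le p<\infty$ and $N\ge3$, and let $L\subset\R^2$ be compact. Let
$f,G\in L^p(\R^2)$ with $f\in W^{m,p}(\R^2\setminus L)$. Assume that
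\begin{equation}\label{patchhyp}
|\nabla^mf|\le G\ \text{ off }L,\qquad
\Delta_m(f,z)\le\|G\|_{L^p(Q(z,N))}\ \text{ for all }z\in\Z^2.
\end{equation}
Then there is $F\in W^{m,p}(\R^2)$, equal to $f$ off $L^{[2N]}$, such that
\[
\|\nabla^mF\|_{L^p(U)}\le C_N\|G\|_{L^p(U)}
\quad\text{for every measurable }U\supset L^{[2N]}.
\]
Here $C_N$ depends only on $r,p,N$.
\end{lemma}

\begin{proof}
Take a smooth partition of unity $\theta_z=\theta(\cdot-z)$, $z\in\Z^2$, with
$\supp\theta\subset(-1,1)^2$. Let $I$ be the finite set of $z$ for which $Q(z,1)$ meets
$L$. Put $F_z=P_zf$ for $z\in I$ and $F_z=f$ otherwise, and let $F=\sum_z\theta_zF_z$.
Each term belongs to $W^{m,p}(\R^2)$, and $F=f$ outside $\bigcup_{z\in I}Q(z,1)$. So
$F\in W^{m,p}(\R^2)$, and $|\nabla^mF|\le G$ outside that union.

On $Q(z,1)$ we have
\[
F-P_zf=\sum_{z'\in\Z^2\cap Q(z,1)}\theta_{z'}\,
\big[(F_{z'}-P_{z'}f)+(P_{z'}f-P_zf)\big].
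\]
The first difference is zero if $z'\in I$. Otherwise it is controlled by
\eqref{poincare} on the interior of $Q(z',1)$. The second is controlled by
\eqref{patchhyp}. Therefore $\|\nabla^mF\|_{L^p(Q(z,1))}\le C\|G\|_{L^p(Q(z,N))}$. For
$z\in I$ the squares $Q(z,N)$ lie in $L^{[2N]}$, and they have bounded overlap. Summing
$p$-th powers finishes the proof.
\end{proof}

Suppose \eqref{patchhyp} holds for $f(\ell\,\cdot)$, $\ell^mG(\ell\,\cdot)$ and
$\ell^{-1}L$. Then the conclusion holds for $f$, $G$ and $L$, with $L^{[2N\ell]}$ in
place of $L^{[2N]}$ and with the same constant. We call this Lemma~\ref{patch}
\emph{at scale $\ell$}.

\section{Thin Walls with Winding Doors}\label{walls}

Our first obstacle hides $r$-th derivatives up to a small error in $L^q$. Functions can
be patched across it at bounded cost when $p>q$.

\begin{lemma}\label{wall}
There is $N\ge3$, depending only on $r$, with the following property. Let
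$1\le q\le\infty$, and let $s>0$ be small enough. Then there are an open periodic set
$V$ and smooth periodic functions $b_i:\R^2\to\R$ and $g_i,h_i:\R^2\to\R^{r+1}$
$(0\le i\le r)$ such that the following hold.
\begin{description}
\item[(A)] $|V\cap[0,1]^2|\le Cs$.
\item[(B)] $\e_i+\D b_i=g_i+h_i$, with $\|g_i\|_{L^q([0,1]^2)}\le C/\log(1/s)$ and
$\supp h_i\subset V$.
\item[(C)] For $1\le m\le r+1$, $1\le p<\infty$, $f\in C^\infty(\R^2)$ and $z\in\Z^2$,
\[
\Delta_m(f,z)\le C\big(1+s^{1/q-1/p}\log(1/s)\big)\,
\|\nabla^mf\|_{L^p(Q(z,N)\setminus V)}.
\]
\end{description}
\end{lemma}

\begin{proof}
\emph{The set $V$.} The components of $\R^2\setminus\mathcal L$ are bounded convex
polygons, which we call tiles. Their sides are called edges. Modulo $\Z^2$ there are
finitely many tiles and edges, and all choices below are made periodically.

For each edge $E$, take orthonormal coordinates $(t,y)$ centered at its midpoint $x_E$,
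with $E\subset\{t=0\}$. Fix $\delta\in(0,1)$ so that the squares
$\{|t|,|y|\le2\delta\}$ are pairwise disjoint and each meets only one line of
$\mathcal L$. Set
\[
\Lambda=s^{1/q-1}\log(1/s).
\]
We assume $s\le\delta/10$ and $\log(1/s)\ge\pi$, so that $\Lambda\ge\pi$. For each edge
and each $y_0\in4s\Z$ with $|y_0|\le\delta/2$, let
\[
\xi=\frac{y-y_0}{s}-\sin\frac{\Lambda t}{s}.
\]
We call $\{|t|\le4s,\ |\xi|\le\frac1{20}\}$ a \emph{door}, and
$\{|t|<5s,\ |\xi|<\frac14\}$ its \emph{frame}. The frames are pairwise disjoint, and
those of $E$ lie in $\{|t|,|y|<\delta\}$. Let $V$ be the set
$\{x:\dist(x,\mathcal L)<3s\}$ with all doors deleted. Then (A) holds.

\medskip
\emph{Proof of \textup{(B)}.} Let $\omega_s$ be a smooth periodic function on $\R$ of
mean $1$, supported within distance $s$ of $\Z$, with $|\omega_s|\le C/s$. Let $B$ be
periodic with $B^{(r)}=\omega_s-1$. Fix $i$, and put
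\[
u(x)=\frac{(\nu_i\cdot x)^r}{r!}+B(\nu_i\cdot x).
\]
By \eqref{ridge}, $\D u=\omega_s(\nu_i\cdot x)\e_i$. This vanishes at distance greater
than $s$ from $\mathcal L$, and on the frames of all edges not parallel to $v_i$.

Consider a frame of an edge parallel to $v_i$. In its coordinates $u=\beta(t)$, where
$|\beta^{(r)}|\le C/s$ and $\beta^{(r)}=0$ for $s\le|t|\le6s$. Let
$t_l=(l-\frac12)\pi s/\Lambda$ for $l\in\Z$, and let $\beta_l$ be the Taylor polynomial
of $\beta$ at $t_l$ of degree $r-1$. Fix a smooth function $\kappa$ equal to $0$ on
$(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. On the frame, define
\[
\tilde u=\beta_l(t)+\kappa\Big((-1)^l\,\frac{y-y_0}{s}\Big)
\big(\beta_{l+1}(t)-\beta_l(t)\big)\qquad\text{for }t_l\le t\le t_{l+1}.
\]
At points of the frame with $t=t_l$ we have $(-1)^l(y-y_0)/s<-\frac34$. So
$\tilde u=\beta_l$ near such points, on both sides, and $\tilde u$ is smooth. Since
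$t_{l+1}-t_l\le s$, we have $\tilde u=u$ where $|t|\ge2s$.

For $a<r$, Taylor's theorem bounds the $a$-th derivative of $\beta_{l+1}-\beta_l$ on
$[t_l,t_{l+1}]$ by $Cs^{-1}(s/\Lambda)^{r-a}$. The $r$-th derivative of each $\beta_l$
is zero. Consequently,
\begin{equation}\label{slow}
|\nabla^r\tilde u|\le C\sum_{a<r}s^{-(r-a)}s^{-1}(s/\Lambda)^{r-a}
\le\frac{C}{s\Lambda}.
\end{equation}

Fix $\zeta\in C_c^\infty((-\frac14,\frac14))$ with $\zeta=1$ on $[-\frac18,\frac18]$.
Summing over the frames of all edges parallel to $v_i$, we set
\[
b_i=B(\nu_i\cdot x)+\sum\zeta(\xi)(\tilde u-u),\qquad
g_i=\sum\zeta(2\xi)\,\D\tilde u,
\]
and $h_i=\e_i+\D b_i-g_i$. Each summand has compact support in its frame, so these
functions are smooth and periodic. The frames cover an area at most $Cs$ in $[0,1]^2$.
Hence \eqref{slow} gives
$\|g_i\|_{L^q([0,1]^2)}\le Cs^{1/q}/(s\Lambda)=C/\log(1/s)$.

The function $h_i$ vanishes at distance greater than $2s$ from $\mathcal L$. It also
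vanishes on the part $|\xi|<\frac1{16}$ of every frame, which is a neighborhood of the
door. So $\supp h_i\subset V$.

\medskip
\emph{Proof of \textup{(C)}.} In each tile $T$ fix a bump, choosing $\varphi(\cdot-z)$
if that function is supported in $T$. Let $P_T$ be the corresponding polynomial of $f$.
The set $T^s=\{x\in T:\dist(x,\partial T)>3s\}$ is convex and misses $V$. For small $s$
it contains the support of the bump, so
\begin{equation}\label{tile}
\|f-P_T\|_{W^{m,1}(T^s)}\le C\int_{T^s}|\nabla^mf|.
\end{equation}

Let $T$ and $T'$ share an edge $E$, with $t>0$ on $T$. Let $Y$ be the union of the
intervals $[y_0-\frac s{20},y_0+\frac s{20}]$ over the doors of $E$; thus $|Y|\ge c$.
For $y\in Y$, consider the curve
\[
\gamma_y(t)=\big(t,\ y+s\sin(\Lambda t/s)\big),\qquad|t|\le4s,
\]
with endpoints $a_y=\gamma_y(4s)$ and $a_y'=\gamma_y(-4s)$. The map
$(t,y)\mapsto\gamma_y(t)$ is injective and preserves area. Its image is the union $O_E$
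of the doors of $E$, and $|\gamma_y'|\le2\Lambda$. By \eqref{path},
\[
\int_Y\|J_{a_y}f-J_{a_y'}f\|_{x_E}\,dy\le C\Lambda\int_{O_E}|\nabla^mf|.
\]
The rectangle $[4s,\delta]\times[-\delta,\delta]$ lies in $T^s$, and the points $a_y$
fill a translate of $Y$ on its side $t=4s$. Apply the $W^{1,1}$ trace inequality on this
rectangle to $\partial^\beta(f-P_T)$ for $|\beta|<m$. With \eqref{tile}, it gives
\[
\int_Y\|J_{a_y}f-P_T\|_{x_E}\,dy\le C\int_{T^s}|\nabla^mf|.
\]
The same holds for $T'$ and $a_y'$. We add the three estimates and use H\"older's
inequality with $|O_E|\le Cs$. This yields
\[
\|P_T-P_{T'}\|_{x_E}\le C\big(1+\Lambda s^{1-1/p}\big)\,
\|\nabla^mf\|_{L^p(T^s\cup(T')^s\cup O_E)}.
\]
The set on the right misses $V$. For $z'\in\Z^2\cap Q(z,1)$, the tiles carrying
$\varphi(\cdot-z)$ and $\varphi(\cdot-z')$ are joined by a chain of adjacent tiles whose
length is bounded in terms of $r$. Summing along the chain proves (C), and with it
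Lemma~\ref{wall}.
\end{proof}

\section{Laminates that Are Rigid at the Next Order}\label{laminates}

Our second obstacle distinguishes order $r$ from order $r+1$. It is essential that the
constant $C_0$ below does not depend on $\eta$.

\begin{lemma}\label{lam}
There are $C_0\ge1$ and $N\ge3$, depending only on $r$, with the following property. For
every $\eta>0$ there are an open periodic set $W$ and smooth periodic functions
$b_i,g_i,h_i$ $(0\le i\le r)$ such that the following hold.
\begin{description}
\item[(A)] $\e_i+\D b_i=g_i+h_i$, with $|g_i|\le\eta$, $|h_i|\le C_0$ and
$\supp h_i\subset W$.
\item[(B)] For $f\in C^\infty(\R^2)$ and $z\in\Z^2$,
\[
\Delta_{r+1}(f,z)\le C_0\int_{Q(z,N)\setminus W}|\nabla^{r+1}f|
+\eta\int_{Q(z,N)}|\nabla^{r+1}f|.
\]
\end{description}
\end{lemma}

\begin{proof}
The choices in the first two steps do not involve $\eta$.

\medskip
\emph{A protected segment.} Let $\sigma$ be the closed segment from $(0,0)$ to
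$(1,\sqrt2)$. Its slope is irrational, so its translates by $\Z^2$ are pairwise
disjoint. On $\sigma$, the function $\nu_j\cdot x$ takes every value in $[0,1]$. Hence
\begin{equation}\label{meets}
\text{every line parallel to some $v_j$ meets $\sigma+\Z^2$.}
\end{equation}
Choose smooth periodic functions $b_i^0$ equal to $-(\nu_i\cdot x)^r/r!$ near $\sigma$.
By \eqref{ridge}, the periodic functions $a_{ij}=\delta_{ij}+D_jb_i^0$ vanish near
$\sigma+\Z^2$. Fix a smooth periodic $\chi$ with $0\le\chi\le1$ that vanishes near
$\sigma+\Z^2$ and equals $1$ near the support of every $a_{ij}$.

\medskip
\emph{A formula for $\Delta_{r+1}$.} By periodicity it suffices to prove (B) for $z=0$.
For $z'\in\Z^2\cap Q(0,1)$, each number $\partial^\beta(P_0f-P_{z'}f)(0)$ has the form
$\int f\psi$, where $\psi\in C_c^\infty$ is orthogonal to the polynomials of degree at
most $r$.

Such a $\psi$ can be written as $\sum_{|\alpha|=l}\partial^\alpha\psi_\alpha$ with
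$\psi_\alpha\in C_c^\infty$, for each $l\le r+1$. Indeed, given a representation with
$l\le r$, testing against $x^\alpha$ shows that $\int\psi_\alpha=0$. So each
$\psi_\alpha$ is the divergence of a field in $C_c^\infty$, and we may pass to $l+1$.

Since the $D_j$ span the operators of order $r$, it follows that $\Delta_{r+1}(f,0)$ is
at most a fixed finite sum of terms
\begin{equation}\label{term}
\Big|\int X\cdot\nabla D_jf\,\Big|,\qquad X\in C_c^\infty(\R^2;\R^2),\quad0\le j\le r.
\end{equation}
Each term depends on $X$ only through $\dv X$. We claim that we may assume
\begin{equation}\label{parallel}
X\text{ is parallel to }v_j\text{ on }\supp\chi.
\end{equation}
By \eqref{meets} and a partition of unity, it is enough to treat a field $X$ for which
$\supp X+\tau v_j$ misses $\supp\chi$ for some $\tau\in\R$. In that case the field
\[
X(x-\tau v_j)+v_j\int_0^\tau(\dv X)(x-tv_j)\,dt
\]
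lies in $C_c^\infty$, has the same divergence as $X$, and satisfies \eqref{parallel}.
This proves the claim. Choose $N\ge3$ so that all the resulting fields are supported in
$Q(0,N)$.

\medskip
\emph{The laminates.} Let $\omega$ be a smooth periodic function on $\R$ of mean $1$,
supported in $(0,\frac12)+\Z$. Put $\omega^*=\omega(\cdot-\frac12)$, and let $\Gamma$ be
periodic with $\Gamma^{(r)}=\omega-1$. For positive integers $M_0,\dots,M_r$, to be
chosen in this order, define
\begin{gather*}
b_i=b_i^0+\sum_ja_{ij}\,M_j^{-r}\,\Gamma(M_j\nu_j\cdot x),\qquad
h_i=\sum_ja_{ij}\,\omega(M_j\nu_j\cdot x)\,\e_j,\\
\lambda_j=1+\chi\cdot\big(\omega^*(M_j\nu_j\cdot x)-1\big),\qquad
\lambda=\lambda_0\lambda_1\cdots\lambda_r.
\end{gather*}
Let $g_i=\e_i+\D b_i-h_i$, and let $W$ be the interior of $\{\lambda=0\}$.

By \eqref{ridge} and Leibniz's rule, $|g_i|\le C\sum_jM_j^{-1}$. Clearly $|h_i|\le C$ and
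$|\lambda|\le C$. Near a point of the support of $a_{ij}\,\omega(M_j\nu_j\cdot x)$ we
have $\chi=1$ and $\omega^*(M_j\nu_j\cdot x)=0$, so that $\lambda_j=0$. Thus
$\supp h_i\subset W$, and (A) holds once all $M_j$ are large.

\medskip
\emph{Proof of \textup{(B)}.} Consider a term \eqref{term}. Since
$\lambda-1=\sum_l\lambda_0\cdots\lambda_{l-1}(\lambda_l-1)$, we have
\begin{equation}\label{split}
\int X\cdot\nabla D_jf=\int\lambda\,X\cdot\nabla D_jf-\sum_{l=0}^rR_l,
\end{equation}
where
\[
R_l=\int\lambda_0\cdots\lambda_{l-1}\,\big(\omega^*(M_l\nu_l\cdot x)-1\big)\,
\chi\,X\cdot\nabla D_jf.
\]
The first integral on the right of \eqref{split} is at most
$C\int_{Q(0,N)\setminus W}|\nabla^{r+1}f|$ in absolute value.

Let $\Gamma_1$ be a periodic primitive of $\omega^*-1$, and put
$\Theta=M_l^{-1}\Gamma_1(M_l\nu_l\cdot x)$. Then
\[
\partial_1\Theta=\omega^*(M_l\nu_l\cdot x)-1,\qquad\partial_{v_l}\Theta=0,\qquad
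|\Theta|\le C/M_l.
\]
If $l\ne j$, the operator $D_j$ contains the factor $\partial_{v_l}$. If $l=j$, then
\eqref{parallel} shows that $\chi X\cdot\nabla$ is a smooth multiple of $\partial_{v_l}$.
In both cases $R_l$ is a sum of at most two integrals
\[
\int\Psi\,\partial_1\Theta\,\partial_{v_l}\Phi.
\]
Here $\Phi$ is a fixed linear combination of $r$-th derivatives of $f$. The function
$\Psi$ is smooth and supported in $Q(0,N)$, and it depends only on $X$ and on
$M_0,\dots,M_{l-1}$. From the identity
\[
\partial_1\Theta\,\partial_{v_l}\Phi
=\partial_1(\Theta\,\partial_{v_l}\Phi)-\partial_{v_l}(\Theta\,\partial_1\Phi)
\]
and an integration by parts, we obtain
\[
\Big|\int\Psi\,\partial_1\Theta\,\partial_{v_l}\Phi\Big|
\le\frac{C\|\nabla\Psi\|_\infty}{M_l}\int_{Q(0,N)}|\nabla^{r+1}f|.
\]
Only finitely many fields $X$ occur. We may therefore choose $M_0,M_1,\dots,M_r$
successively, independently of $f$, so large that all the $R_l$ together contribute at
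most $\eta\int_{Q(0,N)}|\nabla^{r+1}f|$. This proves (B), and with it Lemma~\ref{lam}.
\end{proof}

From now on we use one value of $N$ that works in both Lemmas \ref{wall} and \ref{lam}.
By mollification, Lemma~\ref{wall}(C) holds for every
$f\in L^p(\R^2)\cap W^{m,p}(\R^2\setminus L)$ with $L\subset V$ compact. Likewise,
Lemma~\ref{lam}(B) holds for every $f\in W^{r+1,1}(\R^2)$.

\section{Removable Sets in the Plane}\label{plane}

In this section we fix $q\in[1,\infty]$ as well as $r$. We call $(m,p)$ \emph{good} if
\[
(m,p)=(r+1,1),\qquad\text{or if}\qquad m=1\ \text{ and }\ q<p<\infty.
\]
The next lemma is one step of the construction.

\begin{lemma}\label{step}
Let $K\subset[-1,1]^2$ be compact, let $H\in C_c^\infty(\intr K;\R^{r+1})$, and let
$\epsilon>0$. Then there are a compact set $K'\subset K$ and functions
$w\in C_c^\infty(\intr K)$ and $H'\in C_c^\infty(\intr K';\R^{r+1})$ with the following
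properties.
\begin{description}
\item[(A)] $|K'|\le\epsilon$, $\|w\|_{C^{r-1}}\le\epsilon$ and
$\|H+\D w-H'\|_{L^q}\le\epsilon$.
\item[(B)] If $(m,p)$ is good and $f\in L^p(\R^2)\cap W^{m,p}(\R^2\setminus K')$, then
there is $F\in W^{m,p}(\R^2)$, equal to $f$ off $K$, with
\[
\|\nabla^mF\|_{L^p(K)}\le C\|\nabla^mf\|_{L^p(K\setminus K')}.
\]
The constant $C$ does not depend on $K$, $H$ or $\epsilon$.
\end{description}
\end{lemma}

\begin{proof}
We use the following operation twice. Let $a=(a_0,\dots,a_r)$ be smooth and supported in
$[-1,1]^2$. Let $b_i,g_i,h_i$ be smooth and periodic, with $\e_i+\D b_i=g_i+h_i$. For
$1/\ell\in\N$, put
\[
w_\ell=\ell^r\sum_ia_i\,b_i(\cdot/\ell),\qquad H_\ell=\sum_ia_i\,h_i(\cdot/\ell).
\]
Both functions are supported in $\supp a$. By Leibniz's rule, as $\ell\to0$,
\begin{equation}\label{osc}
\begin{gathered}
\|w_\ell\|_{C^{r-1}}=O(\ell),\\
\|a+\D w_\ell-H_\ell\|_{L^q}\le C\|a\|_\infty\max_i\|g_i\|_{L^q([0,1]^2)}+O(\ell).
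\end{gathered}
\end{equation}

\emph{Choice of parameters.} We first take $s$ small in terms of $\epsilon$ and
$\|H\|_\infty$. We then take $\eta$ small in terms of $\epsilon$ and $\|H\|_\infty$, and
so small that
\begin{equation}\label{eta}
\eta\,\big(1+s^{1/q-1}\log(1/s)\big)\le1.
\end{equation}

Apply the operation to $a=H$, with the functions of Lemma~\ref{lam} and a small scale
$\ell$. Call the results $w^{(1)}$ and $H^{(1)}$. By \eqref{osc} we can arrange that
\[
\|w^{(1)}\|_{C^{r-1}}\le\epsilon/2,\qquad
\|H+\D w^{(1)}-H^{(1)}\|_{L^q}\le\epsilon/2.
\]
Moreover $\|H^{(1)}\|_\infty\le C\|H\|_\infty$, with $C$ independent of $\eta$ and
$\ell$. The support of $H^{(1)}$ lies in $\supp H\cap\ell W$. So, if $\ell$ is small
enough, there is a compact set $L$ with
\[
\supp H^{(1)}\subset\intr L,\qquad L\subset\ell W,\qquad L^{[2N\ell]}\subset K.
\]

Next apply the operation to $a=H^{(1)}$, with the functions of Lemma~\ref{wall} and a
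much smaller scale $\ell'$. Call the results $w^{(2)}$ and $H'$. The main term in
\eqref{osc} is now at most $C\|H\|_\infty/\log(1/s)$. Thanks to our initial choice of
$s$, we can arrange that
\[
\|w^{(2)}\|_{C^{r-1}}\le\epsilon/2,\qquad
\|H^{(1)}+\D w^{(2)}-H'\|_{L^q}\le\epsilon/2.
\]
If $\ell'$ is small enough, there is a compact set $K'$ with
\[
\supp H'\subset\intr K',\qquad K'\subset\ell'V,\qquad(K')^{[2N\ell']}\subset L.
\]
Then $|K'|\le Cs\le\epsilon$, and (A) holds with $w=w^{(1)}+w^{(2)}$.

\medskip
\emph{Proof of \textup{(B)}.} Put $A=1+s^{1/q-1/p}\log(1/s)$. By Lemma~\ref{wall}(C), we
may apply Lemma~\ref{patch} at scale $\ell'$ to $f$ and $K'$, with
$G=CA\,|\nabla^mf|\,\mathbf 1_{\R^2\setminus K'}$. We obtain $F_1\in W^{m,p}(\R^2)$,
equal to $f$ off $L$, with
\begin{equation}\label{first}
\|\nabla^mF_1\|_{L^p(K)}\le CA\,\|\nabla^mf\|_{L^p(K\setminus K')}.
\end{equation}
If $p>q$, then $A\le C$, and we take $F=F_1$.

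Now let $(m,p)=(r+1,1)$. Since $L\subset\ell W$, Lemma~\ref{lam}(B) allows us to apply
Lemma~\ref{patch} at scale $\ell$ to $F_1$ and $L$, with
\[
G=C_0\,|\nabla^mF_1|\,\mathbf 1_{\R^2\setminus L}+\eta\,|\nabla^mF_1|.
\]
The resulting function $F$ equals $f$ off $K$. Since $F_1=f$ off $L$, estimate
\eqref{first} gives
\[
\|\nabla^mF\|_{L^1(K)}\le C\|G\|_{L^1(K)}
\le C\,(C_0+\eta A)\,\|\nabla^mf\|_{L^1(K\setminus K')}.
\]
By \eqref{eta} we have $\eta A\le1$. This proves Lemma~\ref{step}.
\end{proof}

\begin{theorem}\label{block}
For each $r\in\N$ and $q\in[1,\infty]$, there is a compact null set $K_{r,q}\subset\R^2$
that fails to be $(m,p)$-removable exactly when $m\le r$ and $p\le q$.
\end{theorem}

\begin{proof}
Let $K_0=[-1,1]^2$, let $u_0$ be a bump supported in $\intr K_0$, and let $H_0=\D u_0$.
Fix a small $\epsilon>0$. Given $K_j$ and $H_j$, apply Lemma~\ref{step} with
$2^{-j-1}\epsilon$ in place of $\epsilon$, to obtain $K_{j+1}$, $w_j$ and $H_{j+1}$. The
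set $K=\bigcap_jK_j$ is compact and null. By Lemma~\ref{basic}(B), it suffices to show
that $K$ is not $(r,q)$-removable, and that it is $(m,p)$-removable for every good pair.

\medskip
\emph{$K$ is not $(r,q)$-removable.} The series $u=u_0+\sum_jw_j$ converges in
$C^{r-1}$. Its sum is supported in $K_0$, and $\int u\ge1-4\epsilon$. Off $K_j$ we have
$H_j=0$ and $w_l=0$ for $l\ge j$. So $u$ is smooth there, and
\[
\D u=\sum_{l<j}(H_l+\D w_l-H_{l+1})\qquad\text{on }\R^2\setminus K_j.
\]
It follows that $u\in W^{r,q}(\R^2\setminus K)$, with
$\|\D u\|_{L^q(\R^2\setminus K)}\le\epsilon$. If $u$ belonged to $W^{r,q}(\R^2)$, we
would have
\[
1-4\epsilon\le\int u=(-1)^r\int_{K_0\setminus K}\frac{x_1^r}{r!}\,\partial_1^ru
\le C\epsilon.
\]
This is false for small $\epsilon$.

\medskip
\emph{$K$ is removable for good pairs.} Let $(m,p)$ be good, and let
$f\in W^{m,p}(\R^2\setminus K)$. By Lemma~\ref{step}(B), there are
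$F_j\in W^{m,p}(\R^2)$, equal to $f$ off $K_j$, with
\[
\|\nabla^mF_j\|_{L^p(K_j)}\le C\|\nabla^mf\|_{L^p(K_j\setminus K)}.
\]
The right side tends to zero, because $p<\infty$ and $|K_j|\to0$. Thus the $m$-th
derivatives of $F_j$ converge in $L^p(\R^2)$. The differences $F_j-F_l$ are supported in
$K_0$, so their $W^{m,p}$ norms are controlled by their $m$-th derivatives. Hence $(F_j)$
converges in $W^{m,p}(\R^2)$. The limit is $f$, since $F_j=f$ off $K_j$. So
$f\in W^{m,p}(\R^2)$, and Theorem~\ref{block} holds with $K_{r,q}=K$.
\end{proof}

\section{Removable Sets and Extension Domains in $\R^n$}\label{space}

We first carry Theorem~\ref{block} to higher dimensions.

\begin{lemma}\label{product}
Let $n\ge3$. A compact null set $K\subset\R^2$ is $(m,p)$-removable if and only if
$\hat K=K\times[-1,1]^{n-2}$ is $(m,p)$-removable.
\end{lemma}

\begin{proof}
Write points as $(x,y)\in\R^2\times\R^{n-2}$. Suppose that $K$ is removable. Let
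$f\in W^{m,p}(\R^n\setminus\hat K)$, with derivatives
$f_{\alpha\beta}=\partial_x^\alpha\partial_y^\beta f$ off $\hat K$. For almost every $y$,
the slice $f(\cdot,y)$ lies in $W^{m,p}(\R^2\setminus K)=W^{m,p}(\R^2)$ and has
derivatives $f_{\alpha0}(\cdot,y)$. For almost every $x$, the slice
$f_{\alpha0}(x,\cdot)$ has weak derivatives $f_{\alpha\beta}(x,\cdot)$ on $\R^{n-2}$. So,
for $\psi\in C_c^\infty(\R^n)$ and $|\alpha|+|\beta|\le m$,
\[
\int f\,\partial_x^\alpha\partial_y^\beta\psi
=(-1)^{|\alpha|}\int f_{\alpha0}\,\partial_y^\beta\psi
=(-1)^{|\alpha|+|\beta|}\int f_{\alpha\beta}\,\psi.
\]
Hence $f\in W^{m,p}(\R^n)$.

Conversely, suppose that $\hat K$ is removable, and let $u\in W^{m,p}(\R^2\setminus K)$.
Take $\rho\in C_c^\infty((-1,1)^{n-2})$ of integral $1$. Then $u(x)\rho(y)$ lies in
$W^{m,p}(\R^n\setminus\hat K)=W^{m,p}(\R^n)$. Integrating in $y$ shows that
$u\in W^{m,p}(\R^2)$.
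\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity in (A) is Lemma~\ref{basic}(B). Now let $\A$ be increasing. For each $m$,
the set $\{p:(m,p)\notin\A\}$ is empty or an interval containing $1$. So there is an at
most countable family of pairs $(r_i,q_i)$, $i\ge1$, such that
\[
(m,p)\notin\A\quad\Longleftrightarrow\quad m\le r_i\text{ and }p\le q_i
\text{ for some }i.
\]
Let $\mathbb B$ be the open unit ball of $\R^n$. Let $\mathbb B_i\subset\mathbb B$ be the
open ball with center $(2^{-i},0,\dots,0)$ and radius $2^{-i-2}$. These balls are
disjoint. By Theorem~\ref{block}, Lemma~\ref{product} and scaling, there is a compact
null set $S_i\subset\mathbb B_i$ that fails to be $(m,p)$-removable exactly when
$m\le r_i$ and $p\le q_i$. Put
\[
K=\{0\}\cup\bigcup_iS_i,\qquad\Omega=\mathbb B\setminus K.
\]
Then $K$ is a compact null subset of $\mathbb B$.

If $(m,p)\notin\A$, some $S_i$ is not $(m,p)$-removable, and so neither is $K$. Suppose
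that $(m,p)\in\A$ and $f\in W^{m,p}(\R^n\setminus K)$. Applying Lemma~\ref{basic}(A) in
each $\mathbb B_i$, we find that $f\in W^{m,p}(\R^n\setminus\{0\})$. A point is
removable, so $f\in W^{m,p}(\R^n)$. This proves (A).

To see that $\Omega$ is connected, let $f$ be the indicator function of one of its
components. Then $f\in W^{m,1}(\Omega)$ for every $m$, and $\nabla f=0$ on $\Omega$. Each
$S_i$ is $(r_i+1,1)$-removable, so $\nabla f=0$ in the sense of distributions on each
$\mathbb B_i$, and hence on $\mathbb B\setminus\{0\}$. Thus $f$ is almost everywhere
constant, and $\Omega$ has only one component.

If $(m,p)\in\A$, then $W^{m,p}(\Omega)=W^{m,p}(\mathbb B)$ with equal norms, by
Lemma~\ref{basic}(A). Stein \cite[Chapter VI, Theorem 5]{St} gives one linear extension
operator that is bounded from $W^{m,p}(\mathbb B)$ to $W^{m,p}(\R^n)$ for all $m$ and all
$1\le p\le\infty$. The same operator therefore serves $\Omega$ for all $(m,p)\in\A$.

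Conversely, let $\Omega$ be a $W^{m,p}$-extension domain, and let
$f\in W^{m,p}(\R^n\setminus K)$. An extension of $f|_\Omega$ agrees with $f$ almost
everywhere on $\mathbb B$. So $f\in W^{m,p}(\mathbb B)$, and therefore
$f\in W^{m,p}(\R^n)$. Thus $K$ is $(m,p)$-removable, that is, $(m,p)\in\A$. This proves
(B).
\end{proof}

\end{document}
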